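# Sharp existence theory for upwind interaction systems on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinze, Pietschmann and Schmidtchen stated existence and stability theorems for cross-interaction systems on graphs with nonlinear mobility. We determine the mobilities for which these statements hold: exactly $m(r,s)=cr$ and $m(r,s)=cr(R-s)$. For these we prove existence under weaker hypotheses. For every other mobility we construct a graph on which no weak solution exists, even for a short time. We then prove existence, uniqueness and strong stability for large classes of nonlinear mobilities under an integrability condition on the edge weight. For vertex measures with bounded density, the existence condition is optimal among radial bounds on the weight. For translation-invariant weights we prove well-posedness beyond this threshold.

## 1. Setting and previous results

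Fix $1<p<\infty$, $q=p/(p-1)$ and $T<\infty$. A *graph* consists of a nonnegative Radon measure $\mu$ on $\mathbb R^d$, finite unless stated otherwise, and a symmetric Borel weight $\eta\ge0$ that vanishes on the diagonal. Put
$$k(x,y)=|x-y|^{q-1}\eta(x,y),\qquad \Lambda(x)=\int k(x,y)\,d\mu(y).$$

Let $I=[0,R]$, or $I=[0,\infty)$ if $R=\infty$. A *mobility* is a continuous function $m:I^2\to[0,\infty)$ with
$$m(0,s)=0,\qquad m(r,s)\le C(1+r+s),\qquad m(r,r)>0\quad(0<r<R).$$
If $R<\infty$ we also require $m(r,R)=0$; otherwise densities leave $I$ already on two vertices. Concavity is not assumed. Set $\kappa=\limsup_{r\to\infty}m(r,0)/r$ if $R=\infty$, and $\kappa=0$ otherwise. We call $m$ *affine* if $m=cr$ with $R=\infty$, or $m=cr(R-s)$ with $R<\infty$.

A *state* is an $N$-tuple of finite nonnegative measures $\rho^i$, with $\rho^i\le R\mu$ if $R<\infty$. We write $\rho^i=\rho^i(x)\mu+\rho^{i\perp}$ for the Lebesgue decomposition. Given Lipschitz kernels $K^{il}$ on $\mathbb R^{2d}$, not necessarily symmetric, define
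$$v^i(x,y)=\sum_l\int\big(K^{il}(x,z)-K^{il}(y,z)\big)\,d\rho^l(z),\qquad a^i=(v^i)_+^{q-1}\eta,$$
$$\gamma^i=m(\rho^i(x),\rho^i(y))\,\mu\otimes\mu+\kappa\,\rho^{i\perp}\otimes\mu,\qquad J^i=a^i\gamma^i.$$
A *weak solution* is a narrowly continuous curve of states such that $\int_0^T\!\iint(1\wedge|x-y|)\,dJ^i_t\,dt<\infty$ and
$$\int\varphi\,d(\rho^i_t-\rho^i_0)=\int_0^t\!\iint\big(\varphi(y)-\varphi(x)\big)\,dJ^i_s\,ds\qquad(\varphi\in C_c^\infty).\tag{1}$$
For absolutely continuous states this is the weak form of
$$\partial_t\rho^i(x)=\int\big[a^i(y,x)\,m(\rho^i(y),\rho^i(x))-a^i(x,y)\,m(\rho^i(x),\rho^i(y))\big]\,d\mu(y).\tag{2}$$

This is the system of [HPS]; all references to that paper are to its arXiv version. Its growth condition on the kernels is equivalent to Lipschitz continuity, as one sees by subdividing segments. Its constants $\beta^{(i)}$ can be absorbed into the kernels, and $\kappa\rho^\perp\otimes\mu$ is the recession term of its action. The mobility enters its gradient formula as $m$ and its definition of solutions as $m^{q-1}$. We use the first convention, which is the one determined by the action. The two agree when $p=2$.

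Let $S$ be a closed set containing the supports of $\mu$ and $\rho_0$. The conditions of [HPS], where $S=\mathbb R^d$, are:

- **(W)** $\eta$ is continuous off the diagonal (see Remark 8 on this reading).
- **(MB1)** $\int(1+|x|^p)\,d\mu<\infty$.
- **(MB2)** $\sup_{x\in S}\int(|x-y|^q\vee|x-y|^{pq})\,\eta\,d\mu(y)<\infty$.
- **(BC)** $\lim_{\varepsilon\to0}\sup_{x\in S}\int_{|x-y|<\varepsilon}|x-y|^q\eta\,d\mu(y)=0$.
- **(MB2′)** $(|x-y|^q\vee|x-y|^{pq})\,\eta$ is bounded on $(\operatorname{supp}\mu)^2$.

**Previous results.**

1. For $N=1$, $p=2$ and $m=r$, Esposito, Patacchini, Schlichting and Slepčev [EPSS] obtained narrow stability, and existence under pointwise bounds of type (MB2′). Esposito, Heinze and Schlichting [EHS] extended existence to a class of $\sigma$-finite measures, for weights with $|x-y|^2\eta\to0$ at the diagonal.

2. [HPS, Theorem 3.30] asserts existence for two species with symmetric kernels and $\rho_0\ll\mu$, under the conditions above. It covers a class of concave mobilities that includes all sublinear ones. Theorem 3.29 there asserts stability under narrow convergence.

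3. Esposito, Patacchini and Schlichting [EPS] proved existence and uniqueness for bounded $\eta$ and uniformly bounded total jump rates. Their flux must be Lipschitz and one-homogeneous in the densities. The extensions to co-evolving graphs [EM, CEM] keep these assumptions on the flux.

The proofs in item 2 rely on [HPS, Lemma 3.27], which uses narrow continuity of $\rho\mapsto\gamma$. This fails for non-affine $m$. We show that the conclusions fail as well, and we prove theorems that replace them.

## 2. Results

**Theorem 1 (classification of mobilities).** For each $p$ and each mobility $m$, the following are equivalent.

- **(a)** $m$ is affine.
- **(b)** Under (W), (MB2) and (BC), with $\mu$ possibly infinite, a weak solution exists for all $d$, $N$, $T$, all Lipschitz kernels and every initial state.
- **(c)** A weak solution exists for a short time whenever $d=1$, $N=2$, all five conditions hold, the kernels are also smooth and symmetric, and the data are probability measures with bounded densities.
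- **(d)** Weak solutions are narrowly stable, in the following sense. Assume (W). Let $\mu_n\to\mu$ vaguely, with (MB2) and (BC) holding uniformly for $\mu_n$ and $\mu$, with $S=\mathbb R^d$. If $\rho^n$ is a weak solution on $(\mu_n,\eta)$ and $\rho^n_t\to\rho_t$ narrowly for every $t$, then $\rho$ is a weak solution on $(\mu,\eta)$.

For $m=cr(R-s)$ and finite $\mu$, existence holds for every Borel weight satisfying
$$\iint(1\wedge|x-y|)\,k\,d\mu\,d\mu<\infty.\tag{INT}$$

Statement (b) removes (MB1), (MB2′), symmetry of the kernels and absolute continuity of the data from the theorem of [HPS]. On the other hand, that theorem is false for $p=2$ and $m=\sqrt r$ or $m=r/(1+r)$.

For general mobilities we use two hypotheses.

**(H)** For some $\theta\in[0,1]$, we have $m\le C(1+r+s)^\theta$ and $\Lambda\in L^{1/(1-\theta)}(\mu)$. When $\theta=1$, the latter means that $\Lambda$ is bounded on $\operatorname{supp}\mu$.

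**(OS)** For some $L\ge0$, whenever $r\le\tilde r$ and $s\ge\tilde s$,
$$m(r,s)\le m(\tilde r,\tilde s)+L(\tilde r-r)+L(s-\tilde s).$$

The one-sided condition (OS) holds for every Lipschitz mobility. It holds with $L=0$ for every *monotone* mobility, meaning one that is nondecreasing in $r$ and nonincreasing in $s$. Examples are $\sqrt r$ and $r^\alpha(1-s)^\beta$ with $\alpha,\beta>0$.

**Theorem 2 (nonlinear mobilities).** Assume (H) and (OS), and let $\rho_0\ll\mu$.

**(i) Existence.** A weak solution exists, and every weak solution is a Lipschitz curve in $L^1(\mu)^N$. If $R<\infty$, existence remains true with (H) replaced by (INT) and $\Lambda<\infty$ $\mu$-a.e.

**(ii) Uniqueness.** Let $p\le2$, and let $m$ be monotone or $\Lambda\in L^\infty(\mu)$. Then any two weak solutions with absolutely continuous data satisfy
$$\|\rho_t-\tilde\rho_t\|_1\le e^{Ct}\|\rho_0-\tilde\rho_0\|_1,$$
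where $C$ depends on the data only through their masses.

**(iii) Strong stability.** Let $\rho^n$ be weak solutions on graphs $(\mu_n,\eta_n)$, with $\rho^n_0\ll\mu_n$. Let $P$ be a finite Borel measure on a Polish space $\Omega$, and let $X_n,X:\Omega\to\mathbb R^d$ push $P$ forward to $\mu_n,\mu$. A prime denotes evaluation at a second point $\omega'$. Suppose that

- $X_n\to X$ a.e., and $\rho^n_0(X_n)\to\rho_0(X)$ in $L^1(P)$;
- $k_n(X_n,X_n')\to k(X,X')$ in $L^1(P\otimes P)$;
- the functions $\Lambda_n(X_n)^{1/(1-\theta)}$ are uniformly integrable (if $\theta=1$: $\Lambda_n\le C$ on $\operatorname{supp}\mu_n$).

Then there is a weak solution $\rho$ with datum $\rho_0$ such that, along a subsequence,
$$\int\sup_{t\le T}|\rho^n_t(X_n)-\rho_t(X)|\,dP\to0.$$

Theorem 2 needs no continuity or pointwise bound on $\eta$. It needs no concavity, homogeneity or Lipschitz continuity of $m$, and for $\theta<1$ the jump rates may be unbounded. The convergence in (iii) is of the $TL^1$ type introduced in [GS].

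The restriction $p\le2$ in (ii) is necessary. On two attracting vertices with densities $r\pm\delta$, the equation is $\dot\delta=c\,m(r-\delta,r+\delta)\,\delta^{q-1}$. This has several solutions starting at $0$ when $q<2$.

**Theorem 3 (nonexistence).** Let $m$ be non-affine and $d\ge1$. Let $g:(0,\infty)\to(0,\infty)$ be continuous, with $\int_{|z|<1}g(|z|)\,dz=\infty$. Let $\mu$ be Lebesgue measure on the two unit cubes specified in Section 4. There exist

- a weight, smooth off the diagonal, satisfying $k(x,y)\le g(|x-y|)$ and (MB2), (BC) with $S=\mathbb R^d$,
- a smooth symmetric kernel with bounded derivatives of all orders, and
- a bounded initial density, with $N=1$,

for which there is no weak solution on any interval $[0,T]$ with $T>0$.

Solutions that develop singular parts are excluded too. In dimension one, the choice $g(r)=1/(r\log(e+1/r))$ gives (MB2′), and even $|x-y|^q\eta\to0$ at the diagonal. Theorems 2 and 3 immediately give an exact criterion.

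**Corollary 4.** Let $m$ be non-affine and satisfy (OS), and let $g>0$ be continuous on $(0,\infty)$. Consider the graphs with $k\le g(|x-y|)$ for which $\mu$ has a bounded, compactly supported Lebesgue density. Weak solutions exist on all these graphs, for all Lipschitz kernels and all absolutely continuous data, if and only if
$$\int_{|z|<1}g(|z|)\,dz<\infty.$$

For the bound $\eta\le|x-y|^{-\beta}$ the criterion is $\beta<d+q-1$, whereas (MB2′) corresponds to $\beta=q$. So the correct range is strictly larger when $d\ge2$, and it just misses $\beta=q$ when $d=1$. More generally, (MB2′) implies (H) if $\mu(B_r(x))\le Cr^s$ for some $s>1$.

Beyond this threshold, existence can still follow from cancellation.

**Theorem 5 (translation-invariant weights).** Let $\mu$ be Lebesgue measure on $\mathbb R^d$. Let $\eta(x,y)=\psi(y-x)$ with $\psi$ even and $\int|z|^q\psi\,dz<\infty$. Suppose that $p=2$ or $p\le3/2$, that $m$ is monotone and Lipschitz, and that the kernels are $C^3$ in $x$ with bounded derivatives of orders $1,2,3$. Then every datum in $BV(\mathbb R^d)^N$ with values in $I^N$ has a unique weak solution that is bounded in $BV$.

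This includes $\psi=|z|^{-\beta}1_{|z|<1}$ for every $\beta<d+q$.

**What remains open.** Without (OS), for example for $m=(rs)^{1/4}$, we prove under (H) only the existence of Young-measure solutions (Section 6). We do not know whether (OS) can be dropped from Theorem 2(i).

## 3. Preliminaries

We omit the species index when it plays no role. We write $J^{\rm out}$ and $J^{\rm in}$ for the first and second marginals of $J$.

The integrand defining $v(x,y)$ is continuous in $z$ and bounded by $C|x-y|$. Hence, for states of bounded mass,
$$|v(x,y)|\le C|x-y|,\qquad a\le Ck.\tag{3}$$
The functions $v$ are then uniformly Lipschitz, so narrow convergence of states implies locally uniform convergence of $v$. Also,
$$\gamma\le C(\mu\otimes\mu+\rho\otimes\mu+\mu\otimes\rho).\tag{4}$$
In particular, the integrability requirement on weak solutions is automatic if $\mu$ is finite and (MB2) holds with $S=\mathbb R^d$.

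**Lemma 6.** Let $\rho$ be a weak solution.

1. Equation (1) holds for bounded Lipschitz $\varphi$. Masses are conserved, and $\operatorname{supp}\rho_t\subset\operatorname{supp}\mu\cup\operatorname{supp}\rho_0$.
2. Under (MB1) and (MB2), finite $p$-th moments stay finite. For affine $m$, (MB1) is not needed.
3. Assume (H) and $\rho_0\ll\mu$. Then $\rho$ is a Lipschitz curve in $L^1(\mu)^N$. It has a version that, for a.e. $x$, is absolutely continuous in $t$ and solves (2).

*Proof.* 1. Cut off and mollify $\varphi$, and use dominated convergence. Taking $\varphi=1$ gives conservation of mass. If $\varphi\ge0$ vanishes on $\operatorname{supp}\mu$, the right side of (1) is nonpositive. This gives the support property.

2. The functions $\varphi_\lambda=(1+|x|)^p\wedge\lambda$ satisfy
$$|\varphi_\lambda(y)-\varphi_\lambda(x)|\le C\min\{\varphi_\lambda(x),\varphi_\lambda(y)\}\,(|x-y|\vee|x-y|^p).$$
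By (3), (4) and $p+q=pq$, we get $\frac d{dt}\int\varphi_\lambda\,d\rho_t\le C\int\varphi_\lambda\,d(\rho_t+\mu)$. Apply Gronwall's lemma and let $\lambda\to\infty$. For affine $m$ we have $\gamma\le C\rho\otimes\mu$, so the term with $\mu$ is absent.

3. By symmetry of $k$ and Hölder's inequality, the absolutely continuous part of $J_t$ has mass at most $C\int\Lambda(1+\rho_t(x))^\theta d\mu\le C$. The other part vanishes if $\theta<1$, and has mass at most $C\sup_{\operatorname{supp}\mu}\Lambda$ if $\theta=1$. Thus
$$\rho_t=\rho_0+\int_0^t(J_s^{\rm in}-J_s^{\rm out})\,ds.$$
Since $J^{\rm in}\ll\mu$ and $0\le\rho_t\le\rho_0+\int_0^tJ_s^{\rm in}ds$, we have $\rho_t\ll\mu$. The remaining claims follow from Fubini's theorem. ∎

**Lemma 7.** If $\mu$ has finite support and $\rho_0\ll\mu$, then (2) has a global $C^1$ solution with values in $I$.

*Proof.* Extend $m$ to $\mathbb R^2$ by projecting both arguments onto $I$, and apply Peano's theorem. The right side of (2) is nonnegative where $\rho(x)\le0$ and nonpositive where $\rho(x)\ge R$. So the values stay in $I$. Conservation of mass prevents blow-up. ∎

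## 4. Proof of Theorem 3

We arrange that a scalar observable $\xi(t)$ switches on a family of very short edges. While $\xi\ne0$, these edges force the density to take extreme values. On such states $\xi$ obeys a linear differential inequality, so it cannot leave zero. When $\xi=0$ the short edges are inactive, and the nonlinearity of $m$ forces $\xi$ to leave zero.

### Step 1. The datum and the kernel

Suppose that $m$ were affine in each variable separately. Then $m(0,s)=0$ gives $m=r(c_0+c_1s)$. The growth bound, or the condition $m(r,R)=0$, then makes $m$ affine in our sense.

So for some $s_0\in I$, one of the functions
$$h=m(\cdot,s_0)\quad(\text{put }\sigma=1),\qquad h=m(s_0,\cdot)\quad(\text{put }\sigma=-1)$$
is not affine. By continuity there are $r_1,r_2\in I$, with midpoint $\bar r$, such that $h(r_1)+h(r_2)\ne2h(\bar r)$.

Let $Q=[-\frac12,\frac12]^d$ and $Q'=Q+3e_1$, and let $\mu$ be Lebesgue measure on $Q\cup Q'$. Put $\rho_0=s_0$ on $Q'$. On $Q$, let $\rho_0$ equal $\bar r$ for $x_1<0$, equal $r_1$ for $0<x_1<8^{-1/2}$, and equal $r_2$ for $x_1>8^{-1/2}$. Then
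$$\int_Qx_1\rho_0\,dx=0,\qquad\int_Qx_1h(\rho_0)\,dx=\frac{h(r_1)+h(r_2)-2h(\bar r)}{16}\ne0.\tag{5}$$

Choose smooth $\chi,\chi':\mathbb R^d\to[0,1]$ with disjoint compact supports, equal to $1$ on $Q$ and $Q'$ respectively. Let $M>0$ be the mass of $\rho_0$, and set
$$W(x)=x_1\chi(x),\qquad K(x,y)=\frac\sigma M\big(\chi(x)+\chi(y)\big)+W(x)W(y).$$
For a state of mass $M$,
$$v(x,y)=\sigma\big(\chi(x)-\chi(y)\big)+\xi\,\big(W(x)-W(y)\big),\qquad\xi=\int W\,d\rho.\tag{6}$$

### Step 2. The weight

Choose smooth $1$-periodic functions $f_0,f_1,\zeta:\mathbb R\to[0,1]$ such that $f_0,f_1$ have positive means $\bar f_0,\bar f_1$, with $\zeta=0$ on $\operatorname{supp}f_0$ and $\zeta=1$ on $\operatorname{supp}f_1$. Set $n_0=1$. For $j=1,2,\dots$ make the following choices in order.

- Choose $\varepsilon_j>0$ such that $n_{j-1}4^j\varepsilon_j\le2^{-j}$ and $B_{\varepsilon_j}$ misses the supports of $g_1,\dots,g_{j-1}$.
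- Choose $g_j\in C_c^\infty(B_{\varepsilon_j}\cap\{z_1>|z|/2\})$ with $0\le g_j\le g(|\cdot|)$ and $\int g_j=4^j$. This is possible because $g(|\cdot|)$ has infinite integral over that set.
- Choose an integer $n_j>n_{j-1}$ such that
$$\sup_x\Big|4^{-j}\int f_1(n_jy_1)\,g_j(y-x)\,dy-\bar f_1\Big|\le\frac1j.\tag{7}$$
Integration by parts in $y_1$ shows that every large $n_j$ works.

Define
$$\beta_j(x,y)=\chi(x)\chi(y)f_0(n_jx_1)f_1(n_jy_1)\,g_j(y-x),$$
$$\eta_0=\chi(x)\chi'(y)+\chi'(x)\chi(y),\qquad\eta_j=\frac{\beta_j(x,y)+\beta_j(y,x)}{|x_1-y_1|^{q-1}},\qquad\eta=\sum_{j\ge0}\eta_j.$$
The sum is locally finite off the diagonal, so $\eta$ is smooth there. It has bounded support, and for $j\ge1$,
$$|x-y|^{q-1}\eta_j\le2^{q-1}\big(g_j(y-x)+g_j(x-y)\big).$$
Hence $k\le Cg(|x-y|)$. Since $\sum_j\int|z|g_j\le\sum_j4^j\varepsilon_j<\infty$, conditions (MB2) and (BC) hold with $S=\mathbb R^d$. Dividing $\eta$ by a constant only rescales time, so it suffices to prove nonexistence for this $\eta$.

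Suppose that $\rho$ is a weak solution on $[0,T]$. It has mass $M$ and is supported in $Q\cup Q'$. The function $\xi(t)$ is absolutely continuous, and $\xi(0)=0$ by (5). Shrink $T$ so that $|\xi|\le1$.

### Step 3. The density is extreme when $\xi\neq0$

We claim that for a.e. $t$ with $\xi(t)\ne0$,
$$m(\rho_t(x),\rho_t(x))=0\quad\text{for a.e. }x\in Q.\tag{8}$$

Fix an interval $[t_1,t_2]$ on which $\xi$ does not vanish. For $j\ge1$, the part of the flux due to $\eta_j$ lives on $Q\times Q$. By (6), it equals $|\xi|^{q-1}\beta_j(x,y)\gamma_t$ if $\xi<0$, and $|\xi|^{q-1}\beta_j(y,x)\gamma_t$ if $\xi>0$. Let $\mathcal J_j$ be its mass, integrated over $[t_1,t_2]$. By (4), $\mathcal J_j\le C4^j$.

Test (1) on $[t_1,t_2]$ with $\varphi=-\operatorname{sgn}(\xi)\,\chi(x)\zeta(n_jx_1)$. Level $j$ contributes exactly $\mathcal J_j$. The other terms are bounded in absolute value as follows.

- The left side and level $0$ are bounded independently of $j$.
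- A level $1\le l<j$ contributes at most $\mathcal J_l$.
- A level $l>j$ contributes at most $Cn_j\varepsilon_l\mathcal J_l\le C2^{-l}$.

Therefore $\mathcal J_j\le C+\sum_{1\le l<j}\mathcal J_l$, and by induction
$$4^{-j}\mathcal J_j\le C2^{-j}.\tag{9}$$

On $Q\times Q$, let $\Gamma_t(x,y)=m(\rho_t(x),\rho_t(y))$ if $\xi<0$, and $\Gamma_t(x,y)=m(\rho_t(y),\rho_t(x))$ if $\xi>0$. Set $\Gamma_t=0$ elsewhere. Discarding the singular flux gives
$$4^{-j}\mathcal J_j\ge\int_{t_1}^{t_2}|\xi|^{q-1}\Big[4^{-j}\iint\Gamma_t(x,y)f_0(n_jx_1)f_1(n_jy_1)g_j(y-x)\,dx\,dy\Big]dt.$$

Fix $t$. Continuity of translations in $L^1$, the growth bound on $m$ and Vitali's theorem give
$$\int|\Gamma_t(x,x+z)-\Gamma_t(x,x)|\,dx\to0\qquad(z\to0).$$
So replacing $\Gamma_t(x,y)$ by $\Gamma_t(x,x)$ changes the bracket by $o(1)$. By (7) and the weak-$*$ convergence $f_0(n_jx_1)\rightharpoonup\bar f_0$, the bracket tends to $\bar f_0\bar f_1\int_Qm(\rho_t,\rho_t)\,dx$. Fatou's lemma and (9) now prove (8).

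### Step 4. The observable vanishes

Let $\nu_t$ be the marginal on $Q$ of $\gamma_t|_{Q\times Q'}$ if $\sigma=1$, and of $\gamma_t|_{Q'\times Q}$ if $\sigma=-1$. Its mass is bounded. On $Q$ we have $|\xi x_1|\le\frac12$. Testing (1) with $W$ therefore gives
$$\dot\xi=-\sigma\int_Qx_1(1+\sigma\xi x_1)^{q-1}d\nu_t+\iint_{Q\times Q}(y_1-x_1)\,dJ_t.\tag{10}$$
On $Q\times Q$ the flux is carried by $\{\xi\,(x_1-y_1)>0\}$. So the product of $\xi$ with the last term is nonpositive, and
$$\xi\dot\xi\le|\xi|\,\Big|\int_Qx_1\,d\nu_t\Big|+C\xi^2.$$

Whenever (8) holds, we have $\nu_t=c_t\,\rho_t|_Q+c_t'\,\mu|_Q$ for numbers $c_t,c_t'$ with $|c_t|\le C$. There are two cases.

- If $R=\infty$, then (8) says that $\rho_t|_Q$ is singular. For $\sigma=1$ we get $\nu_t=\kappa\rho_t|_Q$. For $\sigma=-1$, the measure $\nu_t$ is a multiple of $\mu|_Q$.
- If $R<\infty$, then $\rho_t\in\{0,R\}$ a.e. on $Q$. The density of $\nu_t$ is a function of $\rho_t(x)$ bounded by $\max m$, and every function on $\{0,R\}$ is affine.

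Since $\int_Qx_1\,dx=0$, it follows that $\int_Qx_1\,d\nu_t=c_t\xi$. Hence $\xi\dot\xi\le C\xi^2$ for a.e. $t$ with $\xi(t)\ne0$. The inequality is trivial where $\xi=0$. Gronwall's lemma gives $\xi\equiv0$.

### Step 5. The contradiction

Since $\xi\equiv0$, the levels $j\ge1$ carry no flux. Thus $\rho$ is a weak solution for the bounded weight $\eta_0$. By Lemma 6(3), it is a continuous curve in $L^1(\mu)$. Equation (10) gives $\int x_1\,d\nu_t=0$ for a.e. $t$. But as $t\to0$,
$$\int_Qx_1\,d\nu_t\to\int_Qx_1h(\rho_0)\,dx,$$
which is nonzero by (5). ∎

**Remark 8.** Read literally, (W) in [HPS] asks only for continuity on $\{\eta>0\}$. This allows multiplication by the indicator of any symmetric Borel set, and then existence fails even for $m=r$.

To see this, let $\mu=\rho_0$ be Lebesgue measure on $Q$, and let $K(x,y)=-W(x)-W(y)$. The set
$$Y=\Big\{x\in\operatorname{int}Q:\sum_jf_0(n_jx_1)=\infty\Big\}$$
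has full measure, because $f_0(n_jx_1)\rightharpoonup\bar f_0>0$. Use the weight $1_{Y\times Y}\sum_{j\ge1}\eta_j$. The proof of (9) applies on $[0,T]$. Summing (9) over $j$ and using (7) gives $\rho_t(Y)=0$ for a.e. $t$. So the flux vanishes and $\rho_t=\rho_0$, contradicting $\rho_0(Y)=1$.

## 5. Proof of Theorem 1

Clearly (b) implies (c).

**(c) implies (a).** If $m$ is not affine, apply Theorem 3 with $d=1$ and $g(r)=1/r$. All five conditions hold. Replacing $(\mu,\rho,\eta,K)$ by $(\mu/M,\rho/M,M\eta,MK)$ leaves the equation unchanged and makes $\rho_0$ a probability measure. Add a second species with $K^{12}=K^{21}=K^{22}=0$. Then (c) fails.

**(d) implies (a).** Let $m$ be non-affine, and use the notation of Section 4. Take the weight $\eta_0$ and the kernel $\sigma(\chi(x)+\chi(y))/(\bar r+s_0)$. Let $\rho^n_0$ equal $s_0$ on $Q'$, and alternate between $r_1$ and $r_2$ on slabs of width $1/(2n)$ in $Q$.

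Lemma 7, on three vertices of masses $\frac12,\frac12,1$, gives solutions whose values $r_1(t),r_2(t),s(t)$ on these sets do not depend on $n$. Their narrow limit has density $(r_1(t)+r_2(t))/2$ on $Q$ and $s(t)$ on $Q'$. Its mass in $Q$ has initial derivative $-\sigma(h(r_1)+h(r_2))/2$. Equation (1) would require $-\sigma h(\bar r)$. So (d) fails, even on a fixed graph with a smooth bounded weight.

**(a) implies (d).** For affine $m$ we have $\gamma=\rho\otimes\nu$, where $\nu=c\mu$ or $\nu=c(R\mu-\rho)$. In both cases $0\le\nu\le C\mu$. By (MB2),
$$\iint|\varphi(y)-\varphi(x)|\,dJ\le C\operatorname{Lip}\varphi.\tag{11}$$

At each time, $\gamma_n\to\gamma$ vaguely and $v_n\to v$ locally uniformly. Fix $\varphi\in C_c^\infty$. Insert a continuous cutoff in $|x-y|$ that has compact support in $(0,\infty)$ and equals $1$ on $[\varepsilon,1/\varepsilon]$. The resulting integrands are continuous, have a common compact support and converge uniformly. So their integrals converge. The remainder is at most
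$$C\sup_{x\in S}\int_{|x-y|<\varepsilon}|x-y|^q\eta\,d\mu_n(y)+C\varepsilon,$$
and likewise for the limit. By (BC),
$$\iint(\varphi(y)-\varphi(x))\,dJ_n\to\iint(\varphi(y)-\varphi(x))\,dJ.\tag{12}$$
The bound (11) gives dominated convergence in time and narrow continuity of the limit. This proves (d).

**(a) implies (b).** Put
$$\eta^{(n)}=\min\{\eta,\,n|x-y|^{1-q}\}\,1_{|x-y|>1/n}.$$
The corresponding function $\Lambda$ is at most $Cn$ on $S$. With this weight and $\tau=n^{-2}$, iterate the Euler step
$$\rho\mapsto\rho+\tau(J^{\rm in}-J^{\rm out}).$$
We have $J^{\rm out}\le Cn\rho$, and $J^{\rm in}\le Cn(R\mu-\rho)$ if $R<\infty$. For large $n$, the step therefore maps states supported in $S$ to states supported in $S$, and it preserves masses.

By (11), the piecewise constant interpolants satisfy
$$\Big|\int\varphi\,d(\rho^n_t-\rho^n_s)\Big|\le C\operatorname{Lip}\varphi\,(|t-s|+\tau).$$
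The choice $\varphi=1\wedge(|x|/\lambda)$ with $\lambda$ large gives tightness. By the Arzelà–Ascoli argument, a subsequence converges narrowly, for every $t$, to a continuous curve of states. The proof of (12) applies, because $\eta^{(n)}\le\eta$ and $\eta^{(n)}=\eta$ eventually on each compact set off the diagonal. Hence the limit satisfies (1).

**The final assertion.** Let $m=cr(R-s)$, let $\mu$ be finite, and assume only (INT). The same scheme is well defined. Tightness follows from $\rho^n\le R\mu$. Equicontinuity against bounded Lipschitz functions follows from (INT).

The densities then converge weakly-$*$ in $L^\infty(\mu)$ for every $t$. By testing against product functions, $\rho^n_t(x)(R-\rho^n_t(y))$ converges weakly-$*$ in $L^\infty(\mu\otimes\mu)$ to $\rho_t(x)(R-\rho_t(y))$. By (3) and (INT), the functions $(\varphi(y)-\varphi(x))a_n$ converge in $L^1(\mu\otimes\mu)$. Thus (12) holds again, and the limit is a weak solution. ∎

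## 6. Proof of Theorem 2

We first allow each vertex to carry a distribution of density trajectories. A related Vlasov-type formulation appears in [CEM].

Let $\mathcal C=C([0,T];I^N)$. Consider measures $\Pi=\mu(dx)\Pi_x(dw)$ on $\mathbb R^d\times\mathcal C$, where each $\Pi_x$ is a probability measure and $\int\|w\|_\infty\,d\Pi<\infty$. Compute the rates $a_t$ from the mean densities $\int w(t)\,d\Pi_x$, and put
$$F^i(t,x,r)=\int\big[a^i_t(y,x)\,m(\tilde w^i(t),r)-a^i_t(x,y)\,m(r,\tilde w^i(t))\big]\,\Pi(dy,d\tilde w).$$
By (H) and symmetry of $k$, the function
$$x\mapsto\int k(x,y)(1+\|\tilde w\|_\infty)^\theta\,\Pi(dy,d\tilde w)\tag{13}$$
is $\mu$-integrable. So $F$ is well defined for a.e. $x$. We call $\Pi$ a *Young-measure solution* if, for $\Pi$-a.e. $(x,w)$ and all $i,t$,
$$w^i(t)=\rho_0^i(x)+\int_0^tF^i(s,x,w^i(s))\,ds.\tag{14}$$

We use one standard fact about Young measures, a consequence of the Scorza-Dragoni theorem (see [V]).

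> **(Y)** Suppose that measures on a product of Polish spaces $\Omega\times\mathcal C$ converge narrowly and all have first marginal $P$. Then the integrals of $\Psi(\omega,w)$ converge whenever $\Psi$ is measurable in $\omega$, continuous in $w$, and dominated by a function in $L^1(P)$.

In Steps 1–3 we assume the hypotheses of (iii), but not (OS). Write $w_n(\omega)(t)=\rho^n_t(X_n(\omega))$, and regard $k_n,\Lambda_n,a_n$ as functions of $\omega$ and $\omega'$. By Lemma 6(3), the paths $w_n$ solve (2).

### Step 1. Uniform integrability

Put $H_n=\Lambda_n^{1/(1-\theta)}$ if $\theta<1$, and $H_n=0$ if $\theta=1$. These functions are uniformly integrable. Young's inequality gives
$$\Lambda_nb^\theta\le H_n+Cb\qquad(b\ge1).$$
By symmetry of $k_n$ and conservation of mass,
$$\int|\dot w_n(t)|\,dP\le C\int\Lambda_n(1+|w_n(t)|)^\theta dP\le C.$$
It follows that
$$b_n(t)=1+\sup_{s\le t}|w_n(s)|,\qquad G_n(t)=\int k_n\,\big(b_n(t)^\theta+b_n'(t)^\theta\big)\,dP'$$
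are bounded in $L^1(P)$. Moreover $|\dot w_n(s)|\le CG_n(t)$ for $s\le t$.

For a sequence $f_n\ge0$ bounded in $L^1$, define
$$U(f_n)=\lim_{\delta\to0}\sup_n\sup_{P(E)\le\delta}\int_Ef_n\,dP.$$
For any set $E$ and any $\lambda\ge1$, symmetry gives
$$\int_EG_n(t)\,dP\le2\lambda^\theta\int_E\Lambda_n\,dP+2\int_{\{b_n(t)>\lambda\}}\big(H_n+Cb_n(t)\big)\,dP.$$
The sequence $\Lambda_n$ is uniformly integrable, and $P(b_n(t)>\lambda)\le C/\lambda$. Let $P(E)\to0$ and then $\lambda\to\infty$. This gives $U(G_n(t))\le C\,U(b_n(t))$.

For $s\le t$ we have $b_n(t)\le b_n(s)+C(t-s)G_n(t)$, and hence
$$U(b_n(t))\le U(b_n(s))+C(t-s)\,U(b_n(t)).$$
Since $U(b_n(0))=0$, finitely many time steps with $C(t-s)<1$ give $U(b_n(T))=0$. In particular,
$$\delta_\lambda:=\sup_n\int_{\{b_n(T)>\lambda\}}\Lambda_nb_n(T)^\theta\,dP\to0\qquad(\lambda\to\infty).\tag{15}$$

### Step 2. Compactness

The sup norms and Lipschitz constants of the paths $w_n$ are bounded in $L^1(P)$. Thus the measures $\hat\Pi_n=(\mathrm{id},w_n)_\#P$ are tight. Pass to a narrow limit $\hat\Pi$, and let $\Pi$ be its image under $(\omega,w)\mapsto(X(\omega),w)$. By lower semicontinuity, $\int\|w\|_\infty\,d\Pi<\infty$.

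By (Y) and uniform integrability, $\rho^n_t$ converges narrowly to the mean state of $\Pi$ for every $t$. Hence $v_n\to v$ locally uniformly for every $t$.

Pass to a further subsequence such that $w_n(0)\to\rho_0(X)$ and $\int|k_n-k|\,dP'\to0$ for a.e. $\omega$. Write
$$a_n=k_n\,\big(v_n/|X_n-X_n'|\big)_+^{q-1},$$
with the second factor set to zero if $X_n=X_n'$. This factor is bounded, and it converges a.e. on $\{X\ne X'\}$. So for a.e. $\omega$ and every $t$,
$$a_n(t,\omega,\cdot)\to a(t,\omega,\cdot),\qquad a_n(t,\cdot,\omega)\to a(t,\cdot,\omega)\qquad\text{in }L^1(P).\tag{16}$$

### Step 3. The limit solves (14)

The function $m_\lambda(r,s)=m(r\wedge\lambda,s\wedge\lambda)$ is bounded and uniformly continuous. Define $F^\lambda$ like $F$, with $m_\lambda$ in place of $m$, and regard it as a function of $\omega$. Define $F_n^\lambda$ in the same way from $a_n$ and $\hat\Pi_n$.

Fix $\omega$ as in (16). By (16) and (Y), $F_n^\lambda(t,\omega,r)\to F^\lambda(t,\omega,r)$ for all $t$ and $r$. These functions are uniformly bounded, are equicontinuous in $r$, and depend on $r$ only through $r\wedge\lambda$. Therefore
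$$\int_0^T\sup_r|F_n^\lambda-F^\lambda|\,dt\to0.$$

Define the residual
$$\mathcal R^\lambda(\omega,w)=1\wedge\max_{i,t}\Big|w^i(t)-\rho_0^i(X(\omega))-\int_0^tF^{\lambda,i}(s,\omega,w^i(s))\,ds\Big|.$$
Define $\mathcal R_n^\lambda$ likewise, from $\rho^n_0(X_n)$ and $F_n^\lambda$. Then $\sup_w|\mathcal R_n^\lambda-\mathcal R^\lambda|\to0$ for a.e. $\omega$.

If $1+r\le b$ and $1+s\le b'$, then
$$|m-m_\lambda|(r,s)\le C\big(b^\theta1_{b>\lambda}+b'^{\,\theta}1_{b'>\lambda}\big).$$
Since $w_n$ solves (2), property (Y) and (15) give
$$\int\mathcal R^\lambda\,d\hat\Pi=\lim_n\int\mathcal R_n^\lambda\,d\hat\Pi_n\le CT\delta_\lambda.$$
Let $\lambda\to\infty$. Dominated convergence, justified by the finiteness of (13), proves (14).

### Step 4. Under (OS), the limit is a weak solution

For $r<\tilde r$, condition (OS) and (3) give
$$F^i(t,x,\tilde r)-F^i(t,x,r)\le CL\Lambda(x)(\tilde r-r).$$
By Gronwall's lemma, (14) has at most one solution for a.e. $x$. Hence $\Pi_x$ is the Dirac mass at a path $t\mapsto\rho_t(x)$, and (14) becomes (2). Fubini's theorem gives (1).

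Apply (Y) to $1\wedge\|w-\rho_\cdot(X(\omega))\|_\infty$. It shows that $w_n\to\rho_\cdot(X)$ in measure. By Step 1, the convergence holds in $L^1(P;\mathcal C)$. This proves (iii).

### Step 5. Existence

Take $(\Omega,P)=(\mathbb R^d,\mu)$ and $X=\mathrm{id}$. Partition $\mathbb R^d$ into the dyadic cubes of side $2^{-n}$ in $[-2^n,2^n)^d$ and one remaining cell. Let $\mathcal F_n$ be the generated algebra, and let $X_n$ select one point in each cell. Define a finite graph and a datum by
$$\mu_n=(X_n)_\#\mu,\qquad\rho^n_0(X_n)=E[\rho_0\,|\,\mathcal F_n],\qquad k_n=1_{X_n\ne X_n'}\,E[k\,|\,\mathcal F_n\otimes\mathcal F_n].$$
Since $k$ is integrable and vanishes on the diagonal, martingale convergence gives the first two hypotheses of (iii). The third follows from $\Lambda_n\le E[\Lambda|\mathcal F_n]$ and Jensen's inequality.

Lemma 7 and Steps 1–3 now give a Young-measure solution for every mobility satisfying (H). Under (OS), Step 4 makes it a weak solution. Lipschitz continuity in $L^1$ is Lemma 6(3).

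Next let $R<\infty$, and assume only (OS), (INT) and $\Lambda<\infty$ a.e. Take $X_n=X$ and $k_n=k\wedge n$. Solutions $\rho^n$ with datum $\rho_0$ exist by the case just proved. They are uniformly bounded and satisfy $|\dot w_n|\le C\Lambda$, so the measures $\hat\Pi_n$ are tight. Also $\int|k_n-k|\,dP'\to0$ a.e.

Steps 2–4 apply with $\lambda=R$, for which there is no truncation error. They give a subsequence converging in $L^1(\mu;\mathcal C)$. By (INT) and dominated convergence, the limit satisfies (1). This proves (i).

### Step 6. Uniqueness

We use the $L^1$ argument for monotone schemes [CM]. Let $\delta=\rho-\tilde\rho$ and $\epsilon^i=\operatorname{sgn}\delta^i$. Write $\mathsf m^i=m(\rho^i(x),\rho^i(y))$, and similarly $\tilde{\mathsf m}^i$.

If $\epsilon^i(y)>\epsilon^i(x)$, then $\delta^i(x)\le0\le\delta^i(y)$. The opposite case is symmetric. So (OS) gives
$$\big(\epsilon^i(y)-\epsilon^i(x)\big)(\mathsf m^i-\tilde{\mathsf m}^i)\le2L\big(|\delta^i(x)|+|\delta^i(y)|\big).\tag{17}$$
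Since $q\ge2$, we also have $|a^i-\tilde a^i|\le Ck\|\delta\|_1$. By Lemma 6(3),
$$\begin{aligned}
\frac d{dt}\|\delta^i\|_1&=\iint\big(\epsilon^i(y)-\epsilon^i(x)\big)(a^i\mathsf m^i-\tilde a^i\tilde{\mathsf m}^i)\,d\mu\,d\mu\\
&\le CL\int\Lambda|\delta^i|\,d\mu+C\|\delta\|_1\iint k\,\tilde{\mathsf m}^i\,d\mu\,d\mu.
\end{aligned}$$
The last integral is bounded by (H), and $L\Lambda\in L^\infty(\mu)$ by assumption. Sum over $i$ and apply Gronwall's lemma. ∎

## 7. Proof of Theorem 5

For position-independent fluxes, $L^1$ contraction for such nonlocal conservation laws goes back to [DHL]. The additional ingredient here is the cancellation in (19).

Write $\|f\|_{BV}=\|f\|_1+|Df|(\mathbb R^d)$. The potentials
$$u^i(x)=\sum_l\int\big(K^{il}(x,z)-K^{il}(0,z)\big)\rho^l(z)\,dz$$
depend linearly on $\rho$ and satisfy $\|\nabla u\|_{W^{2,\infty}}\le C\|\rho\|_1$. For such a potential put
$$V(x,z)=u(x)-u(x+z),\qquad b=V_+^{q-1}\psi(z),\qquad E_\psi=\int|z|^q\psi\,dz.$$
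The right side of (2) is
$$\mathcal B_\psi(u,f)(x)=\int\big[b(x-z,z)\,m(f(x-z),f(x))-b(x,z)\,m(f(x),f(x+z))\big]dz.$$

**Three estimates.** We have $|V|+|\nabla_xV|\le C|z|$. Since $q\ge2$, this gives $b\le C|z|^{q-1}\psi$ and $|b(x-z,z)-b(x,z)|\le C|z|^q\psi$.

Subtract $m(f(x),f(x))$ from both mobility factors. This writes $\mathcal B_\psi$ as a sum of two terms, with integrands bounded by $C|z|^{q-1}\psi\,|f(x\pm z)-f(x)|$, and the term $m(f,f)D_u$, where
$$D_u(x)=\int\big[b(x-z,z)-b(x,z)\big]dz.$$
Since $m(r,r)\le Cr$, the integral converges absolutely in $L^1(dx\,dz)$ for $f\in BV$, and
$$\|\mathcal B_\psi(u,f)\|_1\le CE_\psi\|f\|_{BV}.\tag{18}$$

Let $\Phi(t)=|t|^{q-2}t$. Averaging over $z$ and $-z$ removes the positive parts:
$$D_u(x)=\frac12\int\big[\Phi(V(x-z,z))-\Phi(V(x,z))\big]\psi(z)\,dz.\tag{19}$$
For a second potential $\tilde u$, put $\delta=\|\nabla(u-\tilde u)\|_{W^{1,\infty}}$. Then $|b-\tilde b|\le C\delta|z|^{q-1}\psi$. Because $q=2$ or $q\ge3$, we also have
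$$\big|\nabla_x\big(\Phi(V)-\Phi(\tilde V)\big)\big|\le C\delta|z|^{q-1}.$$
By (19), $\|D_u-D_{\tilde u}\|_\infty\le C\delta E_\psi$. The same decomposition therefore gives
$$\|\mathcal B_\psi(u,f)-\mathcal B_\psi(\tilde u,f)\|_1\le CE_\psi\|\nabla(u-\tilde u)\|_{W^{1,\infty}}\|f\|_{BV}.\tag{20}$$

Finally, apply (17) with $L=0$ for each fixed $z$. This gives
$$\int\operatorname{sgn}(f-\tilde f)\,\big[\mathcal B_\psi(u,f)-\mathcal B_\psi(u,\tilde f)\big]dx\le0.\tag{21}$$
It holds for $BV$ functions, and for $L^1$ functions if $\int|z|^{q-1}\psi<\infty$.

**Approximation.** Let $\psi_n=\psi1_{|z|>1/n}$, so that $\int|z|^{q-1}\psi_n<\infty$. Extend $m$ as in Lemma 7. Then (2) with weight $\psi_n$ is an ordinary differential equation in $(L^1)^N$ whose right side is Lipschitz on bounded sets. As in Lemma 7, its solution $\rho^n$ takes values in $I^N$, conserves mass and is global.

For $e\in\mathbb R^d$, the translate $\rho^n(\cdot+e)$ solves the equation with potential $u^n(\cdot+e)$. By (21), for each species,
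$$\frac d{dt}\|\rho^n(\cdot+e)-\rho^n\|_1\le\|\mathcal B_{\psi_n}(u^n(\cdot+e),\rho^n)-\mathcal B_{\psi_n}(u^n,\rho^n)\|_1.$$
The bound on $|b-\tilde b|$ shows that the right side is at most $C_n|e|$. So $\rho^n$ is bounded in $BV$ for each $n$. Now (20) bounds the right side by $C|e|\,\|\rho^n\|_{BV}$, with $C$ independent of $n$. Integrate in time, divide by $|e|$ and take the supremum over $e$. Gronwall's lemma gives
$$\sup_n\sup_{t\le T}\|\rho^n_t\|_{BV}<\infty.$$

**Convergence and uniqueness.** For $l>n$, estimates (18), (20) and (21) give
$$\frac d{dt}\|\rho^l-\rho^n\|_1\le C\|\rho^l-\rho^n\|_1+C\int_{|z|\le1/n}|z|^q\psi\,dz.$$
Hence $\rho^n$ converges in $C([0,T];L^1)^N$, and the limit is bounded in $BV$. Since $m$ is Lipschitz and $E_\psi<\infty$, we can pass to the limit in (1).

By (18), every weak solution bounded in $BV$ satisfies $\partial_t\rho^i=\mathcal B_\psi(u^i,\rho^i)$ in $L^1$. For two such solutions, (20) and (21) give $\frac d{dt}\|\rho-\tilde\rho\|_1\le C\|\rho-\tilde\rho\|_1$. This proves uniqueness. ∎
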